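\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\euc}{\mathbb{E}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\Rips}{{\mathcal R}}
\newcommand{\Shadow}{{\mathcal S}}
\newcommand{\Wedge}{{\mathcal W}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\spanned}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\mathopen|#1\mathclose|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{PLANAR RIPS COMPLEXES ARE WEDGES OF SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rips complex of a finite set of points has a simplex for each subset
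of diameter at most one, and its shadow is the union of the convex hulls
of these subsets. Chambers, de Silva, Erickson and Ghrist proved that for
points in the Euclidean plane the two spaces have the same fundamental
group.

We determine the possible homotopy types. Every connected planar Rips
complex is homotopy equivalent to the wedge of its shadow with finitely
many spheres of dimension at least two. This solves a problem of
Adamaszek, Frick and Vakili. The decomposition into spheres also holds in
every normed plane and in the hyperbolic plane. In dimension three, by
contrast, we show that the shadow can lose the entire fundamental group:
every finite connected 2-complex is homotopy equivalent to the Rips
complex of a subset of $\euc^3$ whose shadow is simply connected.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a finite metric space. Its \df{Rips complex}
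$\Rips_\epsilon(X)$ is the simplicial complex of subsets of diameter at
most $\epsilon$. Outside \S\ref{sec:three} we take $\epsilon=1$ and write
$\Rips$ or $\Rips(X)$. This is a \df{flag complex}: a set of vertices
spans a simplex as soon as its members are pairwise adjacent. When $X$
lies in Euclidean space $\euc^n$, the inclusion of the vertices extends
affinely to the \df{projection} $p\colon\Rips\to\euc^n$, whose image is
the \df{shadow} $\Shadow$.

The main theorem of Chambers, de Silva, Erickson and Ghrist
\cite[Theorem~3.1]{CDEG} states that for $n=2$ the map
$p\colon\Rips\to\Shadow$, which is always bijective on components, is an
isomorphism on $\pi_1$. Thus planar Rips complexes have free fundamental
groups. They can nevertheless have homology in any degree: a regular
$(2k+2)$-gon of diameter slightly more than $1$ yields the boundary of a
cross-polytope, which is a $k$-sphere. The same authors asked whether the
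higher homology is always of a local nature, and whether their theorem
extends to $n=3$. They showed that it fails for $n\geq4$.

Adamaszek, Frick and Vakili \cite[Problem~7.3]{AFV} asked whether planar
Rips complexes are wedges of spheres up to homotopy. The answer was known
to be positive for subsets of a circle \cite{AAFPP} and of certain convex
curves \cite{ACW}, for complexes that are normal pseudomanifolds
\cite{AFV}, and for weak pseudomanifolds and complexes of dimension two
\cite{SK}. To our knowledge, even the absence of torsion in homology was
open in general. For $n=3$, Adamaszek, Frick and Vakili proved that $p$ is
surjective on $\pi_1$ \cite[Theorem~I]{AFV}. They expected it to be
injective as well, and noted that this would make $H_1(\Rips)$
torsion-free.

Our results, in the order in which they are proved, are as follows.

\begin{enumerate}
\item
For a finite subset of any normed plane, or of the hyperbolic plane, every
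component of $\Rips$ is homotopy equivalent to a wedge of spheres
(Theorem~\ref{thm:main}).
\item
For $X\subset\euc^2$ with $\Rips$ connected,
$\Rips\simeq\Shadow\vee S^{k_1}\vee\dots\vee S^{k_m}$ with all
$k_i\geq2$, and $p$ is the map that collapses the spheres. Every finite
wedge of spheres occurs (Corollary~\ref{cor:shadow}).
\item
The homology of a planar Rips complex is torsion-free, and in degrees two
and higher it is generated by spheres supported in discs of radius $2$
(Corollary~\ref{cor:local}).
\item
There are six points in $\euc^3$ for which $p$ is not injective on $\pi_1$
(Proposition~\ref{prop:six}).
\item
Every finite connected 2-complex is homotopy equivalent to a Rips complex
in $\euc^3$ with simply connected shadow (Theorem~\ref{thm:three}). In
particular every finitely presented group occurs as $\pi_1(\Rips)$ in
$\euc^3$; this was known in $\euc^4$ \cite[Theorem~III]{AFV}.
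\end{enumerate}

The planar proof removes an extreme point $v$ of $X$. The link of $v$ need
not be null-homotopic in what remains. We show that it suffices to find a
null-homotopic subcomplex of the link containing every simplex that can be
extended by a non-neighbor of $v$. Ordering the points by their distance
from $v$ produces such a subcomplex. It is built from purely combinatorial
pieces, to which the same argument applies again.

Induction over links was used for Rips complexes in \cite{AFV}, and
splitting along null-homotopic links is a standard tool for flag complexes
\cite{Ada}. Our Lemma~\ref{lem:delete} is related to Barmak's star
clusters \cite{Barmak}. The ordering condition in
Definition~\ref{def:ladder} has been studied, for other purposes, in the
theory of ABA-free hypergraphs \cite{KP} and of cocomparability bigraphs
\cite{HHLM}.

\section{Planar Rips complexes and their links}
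\label{sec:links}

All complexes in this section are finite. We write $\spanned{V}$ for the
subcomplex induced on a vertex set $V$, and $K-v$, $\Lk(v)$, $\St(v)$ for
the deletion, link and closed star of a vertex.

\subsection{Deleting a vertex}

Let $\Wedge$ be the class of complexes each of whose components is
homotopy equivalent to a wedge of spheres. A point counts as the empty
wedge, and the empty complex belongs to $\Wedge$. Call a subcomplex
$Z\subset Y$ \df{inessential} in $Y$ if the inclusion of each component of
$Z$ is null-homotopic. We freely use the gluing theorem for homotopy
equivalences \cite[\S7.5]{Brown}.

\begin{lemma}
\label{lem:retract}
If $W\in\Wedge$ and $s\colon Y\to W$, $r\colon W\to Y$ satisfy
$rs\simeq\mathrm{id}$, then $Y\in\Wedge$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected, that $W$ is a wedge of spheres, and
that the maps and the homotopy are based. The group $\pi=\pi_1(Y)$ embeds
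in $\pi_1(W)$, so it is free. Let $\widetilde Y$ be the universal cover of
$Y$, and $\widehat W$ the cover of $W$ corresponding to $\ker r_*$. The
latter is a graph with spheres attached. For $k\geq2$, therefore,
$H_k(\widehat W)$ is a finitely generated free $\zed\pi$-module generated
by spherical classes. The equivariant lifts of $s$ and $r$ exhibit
$H_k(\widetilde Y)$ as a direct summand of it. Hence $H_k(\widetilde Y)$
is projective and consists of spherical classes.

By a theorem of Bass \cite{Bass}, finitely generated projective modules
over the integral group ring of a free group are free. Represent a basis
of $\pi$ by circles and a basis of each $H_k(\widetilde Y)$, $k\geq 2$, by
spheres. The resulting map from a wedge of spheres to $Y$ is an
isomorphism on $\pi_1$ and on the homology of universal covers, so it is a
homotopy equivalence.
\end{proof}

Let $v$ be a vertex of a flag complex $K$. A vertex $u\neq v$ is
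\df{outer} if it is not adjacent to $v$. We then write $L_u$ for the set
of common neighbors of $u$ and $v$.

\begin{lemma}
\label{lem:delete}
Let $Z\subset\Lk(v)$ be a subcomplex containing $\spanned{L_u}$ for every
outer vertex $u$. Then the inclusion of $K'=(K-v)\cup(v*Z)$ in $K$ has a
right homotopy inverse. If moreover $Z$ is inessential in $K-v$, and both
$Z$ and $K-v$ lie in $\Wedge$, then $K\in\Wedge$.
\end{lemma}

\begin{proof}
Obtain $Q$ from $K-v$ by removing the simplices of $\Lk(v)$ that are not
in $Z$. A simplex of $K-v$ outside $\Lk(v)$ has an outer vertex, so those
of its faces that lie in $\Lk(v)$ lie in $Z$. Thus $Q$ is a subcomplex,
with $K=Q\cup\St(v)$ and $Q\cap\St(v)=Z$. Since $v*Z$ and $\St(v)$ are
contractible, the inclusion $Q\cup(v*Z)\subset K$ is a homotopy
equivalence. It factors through $K'$, which proves the first assertion.

If $Z$ is inessential in $K-v$, then up to homotopy $K'$ arises from
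$(K-v)\sqcup\{v\}$ by adding, for each component $Z_0$ of $Z$, an arc and
a wedge summand $\Sigma Z_0$. So $K'\in\Wedge$, and
Lemma~\ref{lem:retract} applies.
\end{proof}

The null-homotopies will come from the following situation. A \df{chain}
in $Y$ is a sequence of pairs of subcomplexes $\Psi_t\subset\Phi_t$,
$1\leq t\leq r$, such that $\Phi_s\cap\Phi_{s'}\subset\Phi_t$ whenever
$s<t<s'$, and such that all the inclusions
\[
\Psi_t\subset\Phi_t,\qquad
\Psi_t\cap\Psi_{t+1}\subset\Phi_t\cap\Phi_{t+1}
\]
are homotopy equivalences.

\begin{lemma}
\label{lem:chain}
For a chain in a flag complex $Y$, the union $\bigcup\Phi_t$ is
inessential in $Y$ under either of the following conditions.
\begin{enumerate}
\item[(a)] The union $\bigcup\Psi_t$ is inessential in $Y$.
\item[(b)] There are vertices $u_t$ of $Y$ with $\Psi_t\subset\St(u_t)$,
and for each $t<r$ either $u_t$ is adjacent to $u_{t+1}$, or
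$\Psi_t\cap\Psi_{t+1}$ is empty or contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $T$ from the disjoint union of the $\Psi_t$ by joining consecutive
members with the cylinders $(\Psi_t\cap\Psi_{t+1})\times[0,1]$. Since
$(\Phi_1\cup\dots\cup\Phi_t)\cap\Phi_{t+1}=\Phi_t\cap\Phi_{t+1}$, the
gluing theorem shows that the natural map $T\to\bigcup\Phi_t$ is a
homotopy equivalence. In case (a), the map $T\to Y$ factors through
$\bigcup\Psi_t$. In case (b), each nonempty $\Psi_t\cap\Psi_{t+1}$ lies in
a contractible subcomplex $C_t$ of $\St(u_t)\cap\St(u_{t+1})$, namely
itself or the star of the edge $u_tu_{t+1}$. Then $T\to Y$ factors through
the space made from disjoint copies of the $\St(u_t)$ and the cylinders
$C_t\times[0,1]$. Its components are contractible.
\end{proof}

\subsection{Technical lemmas}
\label{sec:geometry}

From here through \S\ref{sec:plane}, \emph{the plane} is either $\real^2$
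with an arbitrary norm, or the hyperbolic plane in the Klein model with
any constant negative curvature. Distance is denoted $\abs{xy}$. We use
only that straight segments are geodesics, that rays have infinite length,
and that closed balls are convex. The triangle inequality gives two
familiar estimates; the first underlies \cite[Proposition~2.1]{CDEG}.
\begin{align}
\abs{xx'}+\abs{yy'}&\leq\abs{xy}+\abs{x'y'}
 &&\text{if the segments $xy$ and $x'y'$ meet,}\label{eq:cross}\\
\abs{xs}+\abs{sy}&\leq\abs{xw}+\abs{wy}
 &&\text{if $s\in\conv\{x,y,w\}$.}\label{eq:inside}
\end{align}
The next lemma is well known from the study of unit disc graphs
\cite{CCJ}.

\begin{lemma}
\label{lem:lens}
Let $\abs{ab}\geq1$. If $x$ and $y$ are within distance $1$ of both $a$
and $b$, and lie in the same closed half-plane bounded by the line $ab$,
then $\abs{xy}\leq1$.
\end{lemma}

\begin{proof}
If $x\in\conv\{a,b,y\}$ or $y\in\conv\{a,b,x\}$, use the convexity of
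balls. This includes the case where $x$ or $y$ is on the line $ab$, as it
is then on the segment $ab$. Otherwise, after exchanging $x$ and $y$ if
necessary, $ay$ meets $bx$. Then $\abs{ab}+\abs{xy}\leq2$ by
\eqref{eq:cross}.
\end{proof}

In the next two lemmas $v$ is a fixed point, and all other points lie in
an open half-plane whose boundary passes through $v$. Let
$\theta_x\in(0,\pi)$ be the polar angle of $x$ about $v$.

\begin{lemma}
\label{lem:angle}
Suppose $\abs{va}\leq1$ and $\abs{ab}\leq1$. If $\theta_w$ lies weakly
between $\theta_a$ and $\theta_b$, and $\abs{vw}\leq\abs{vb}$, then
$\abs{aw}\leq1$.
\end{lemma}

\begin{proof}
Either $w\in\conv\{v,a,b\}$, which lies in the unit ball about $a$, or
$vw$ meets $ab$. In the second case \eqref{eq:cross} gives
$\abs{vb}+\abs{aw}\leq\abs{vw}+\abs{ab}$.
\end{proof}

\begin{lemma}
\label{lem:order}
Suppose $\min(\theta_a,\theta_{a'})\geq\max(\theta_b,\theta_{b'})$. If
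$\abs{ab},\abs{a'b'}\leq1$ and $\abs{ab'},\abs{a'b}>1$, then
\[
(\abs{va}-\abs{va'})(\abs{vb}-\abs{vb'})>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cross} the segments $ab$ and $a'b'$ are disjoint. Hence all
rays from $v$ that meet both of them do so in the same order, say $ab$
first. One of the rays through $a$ and $a'$ meets both segments. If the
ray through $a'$ does, then $va'$ meets $ab$, and \eqref{eq:cross} gives
$\abs{va}+\abs{a'b}\leq\abs{va'}+\abs{ab}$. If the ray through $a$ does,
then $a\in\conv\{v,a',b'\}$, and \eqref{eq:inside} gives
$\abs{va}+\abs{ab'}\leq\abs{va'}+\abs{a'b'}$. In both cases
$\abs{va}<\abs{va'}$. Symmetrically, $\abs{vb}<\abs{vb'}$.
\end{proof}

\subsection{Ladders}
\label{sec:ladders}

We now isolate the combinatorial content of Lemma~\ref{lem:order}.

\begin{definition}
\label{def:ladder}
A \df{ladder} is a flag complex $\Lambda$, with adjacency written $\sim$,
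whose vertex set is the disjoint union of two totally ordered, possibly
empty simplices $A$ and $B$, called its \df{sides}, such that for $a<a'$
in $A$ and $b<b'$ in $B$,
\begin{equation}
\label{eq:ladder}
a\sim b'\ \text{ and }\ a'\sim b
\quad\Longrightarrow\quad
a\sim b\ \text{ or }\ a'\sim b'.
\end{equation}
\end{definition}

For $i\in A\cup\{\infty\}$ and $j\in B\cup\{\infty\}$, put
$\Lambda(i,j)=\spanned{A_{\geq i}\cup B_{\geq j}}$, where
$A_{\geq\infty}=B_{\geq\infty}=\emptyset$. A \df{staircase complex} is a
union of subcomplexes $\Lambda(i,j)$ of a ladder. A \df{window complex} is
a union of subcomplexes $\spanned{J\cup B}$, where each $J$ is a possibly
empty interval of $A$.

If $x$ and $x'$ are on the same side, we say that $x$ \df{dominates} $x'$
if every neighbor of $x'$ on the other side is a neighbor of $x$. This
relation is transitive. When it holds with $x\ne x'$, the link of $x'$ is
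a cone with apex $x$. Consequently $\spanned{V'}\subset\spanned{V}$ is a
homotopy equivalence whenever $V'\subset V$ and each vertex of
$V\setminus V'$ is dominated by a vertex of $V'$.

The \df{corner} of a set $L\subset A\cup B$ is the pair
\[
c(L)=(i(L),j(L))=(\min(L\cap A),\min(L\cap B)),
\]
where $\min\emptyset=\infty$. Call $L$ \df{saturated} if $x$ dominates
$x'$ whenever $x<x'$ are on the same side, $x\in L$ and $x'\notin L$. In
that case $\spanned{L}\subset\Lambda(c(L))$ is a homotopy equivalence. An
intersection of saturated sets is saturated. A family of saturated sets is
\df{coherent} if any two members with $i(L)<i(L')$ and $j(L)>j(L')$
satisfy
\[
c(L\cap L')=(i(L'),j(L)).
\]
This says that $i(L')\in L$ and $j(L)\in L'$ whenever these are finite.

\begin{lemma}
\label{lem:corners}
In a nonempty coherent family, choose one member for each corner that is
minimal in the product order. Number these $L_1,\dots,L_r$ so that
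$i(L_t)$ decreases and $j(L_t)$ increases. Then $\Psi_t=\spanned{L_t}$ and
$\Phi_t=\Lambda(c(L_t))$ form a chain, and $\bigcup\Phi_t$ is a staircase
complex containing $\spanned{L}$ for every member $L$ of the family.
\end{lemma}

\begin{proof}
For $s<s'$ we have $\Phi_s\cap\Phi_{s'}=\Lambda(i(L_s),j(L_{s'}))$, which
lies in $\Phi_t$ for $s<t<s'$. By coherence it equals
$\Lambda(c(L_s\cap L_{s'}))$, and $L_s\cap L_{s'}$ is saturated. Finally,
each $c(L)$ lies above some minimal corner.
\end{proof}

\begin{proposition}
\label{prop:ladder}
All staircase complexes and all window complexes belong to $\Wedge$.
\end{proposition}

\begin{proof}
We treat the two kinds together, by induction on the number of vertices.
Let $K$ be such a complex, and discard the vertices of $\Lambda$ that are
not in $K$. Then $K$ is a flag complex obtained from $\Lambda$ by deleting
edges. In the staircase case there is a set $E\subset A\times B$, closed
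under increasing either coordinate, such that the deleted edges are the
edges $ab$ with $(a,b)\notin E$. In the window case the deleted edges have
both ends in $A$, and for elements of $A$,
\begin{equation}
\label{eq:window}
\text{if $a\leq x<y\leq a'$ and $aa'$ is an edge of $K$, then so is $xy$.}
\end{equation}
Deleting a vertex of $K$ leaves a complex of the same kind. Throughout the
proof, $\sim$ refers to $\Lambda$.

If $A=\emptyset$ there is nothing to prove. Let $v=\min A$, and let
$A'\subset A$ and $B'\subset B$ be the sets of neighbors of $v$ in $K$.
The link of $v$ in $K$ is the ladder $\Lambda'$ induced by $\Lambda$ on
$A'\cup B'$. If $B'=\emptyset$, this link is a simplex or empty, and we
are done by induction. We are also done if there is no outer vertex, since
$K$ is then a cone. We exclude these cases.

Let $O^+=\{u\in B: u\not\sim v\}$. Suppose that some $u\in O^+$ precedes
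some $b\in B'$. If $a\in A$ and $a\sim u$, then \eqref{eq:ladder} for
$v<a$ and $u<b$ gives $a\sim b$. In the staircase case, $(a,u)\in E$ also
implies $(a,b)\in E$. So the link of $u$ in $K$ is a cone with apex $b$,
and $K\simeq K-u\in\Wedge$. We may therefore assume $B'<O^+$, meaning that
every element of $B'$ precedes every element of $O^+$.

For $u\in B$ and $a<a'$ in $A'$, condition \eqref{eq:ladder} gives two
rules.
\begin{enumerate}
\item[(D$^+$)] If $u>B'$, $a\sim u$ and $a'\not\sim u$, then $a$ dominates
$a'$ in $\Lambda'$.
\item[(D$^-$)] If $u<B'$, $a'\sim u$ and $a\not\sim u$, then $a'$
dominates $a$ in $\Lambda'$.
\end{enumerate}
By Lemma~\ref{lem:delete} and induction, it is enough to find a staircase
or window complex $Z\subset\Lambda'$ that contains every $\spanned{L_u}$
and is inessential in $K-v$.

\medskip
\textit{Case 1: $K$ is a window complex.}
The outer vertices are those of $O^+$ and of
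$A''=A\setminus(A'\cup\{v\})$. By \eqref{eq:window}, $A'<A''$. For
$u\in O^+$, the set $L_u$ contains $B'$ and is saturated by (D$^+$). For
$u\in A''$, the set $L_u\cap A'$ is a final segment of $A'$ by
\eqref{eq:window}, and $L_u$ is saturated by (D$^+$) with the sides
exchanged.

To check coherence, let $i(L_u)<i(L_{u'})$ and $j(L_u)>j(L_{u'})$. Then
$L_u$ does not contain $B'$, so $u\in A''$. The final segment $L_u\cap A'$
therefore contains $i(L_{u'})$ if this is finite. Suppose that $j(L_u)$ is
finite. If $u'\in O^+$, then $j(L_u)\in B'\subset L_{u'}$. If $u'\in A''$,
then $u<u'$ by \eqref{eq:window}, because $i(L_u)$ is a neighbor in $K$ of
$u$ but not of $u'$. Now \eqref{eq:ladder} for $u<u'$ and
$j(L_{u'})<j(L_u)$ gives $u'\sim j(L_u)$, as required.

Next, if distinct outer vertices $u,u'$ are not adjacent in $K$, then
$L_u\cap L_{u'}$ is a simplex or empty. Indeed, they cannot both lie in
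$O^+$. If both lie in $A''$, then $L_u\cap L_{u'}\subset B'$ by
\eqref{eq:window}. If $u\in O^+$ and $u'\in A''$, take $a\in A'$ and
$b\in B'$ in $L_u\cap L_{u'}$. Then \eqref{eq:ladder} for $a<u'$ and $b<u$
gives $a\sim b$.

Lemma~\ref{lem:corners} now provides a staircase complex $Z$ containing
every $\spanned{L_u}$, and Lemma~\ref{lem:chain}(b) shows that it is
inessential in $K-v$.

\medskip
\textit{Case 2: $K$ is a staircase complex.}
Here $A'=A\setminus\{v\}$. The outer vertices are those of $O^+$ and of
$O^-=\{u\in B: u\sim v,\ (v,u)\notin E\}$, and $O^-<B'<O^+$. Write
$L_u=F_u\cup B'$ with $F_u\subset A'$. Put $J_u=\emptyset$ if
$F_u=\emptyset$, and otherwise
\[
J_u=
\begin{cases}
\{a\in A': a\geq\min F_u\}, & u\in O^+,\\
\{a\in A': (a,u)\in E,\ a\leq\max F_u\}, & u\in O^-.
\end{cases}
\]
This is an interval, and $F_u=\{a\in J_u: a\sim u\}$. By (D$^\pm$), every
element of $J_u\setminus F_u$ is dominated by an element of $F_u$. Let $Z$
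be the window complex $\bigcup_u\spanned{J_u\cup B'}$, which contains
every $\spanned{L_u}$. Choose $u_1,\dots,u_r$ representing the
inclusion-maximal intervals $J_u$, from left to right. The $u_t$ are
pairwise adjacent, since they lie in $B$. By Lemma~\ref{lem:chain}(b), it
remains to show that $\Psi_t=\spanned{L_{u_t}}$ and
$\Phi_t=\spanned{J_{u_t}\cup B'}$ form a chain.

The only point left to check is the following: for $u=u_t$ and
$u'=u_{t+1}$, each element of $J_u\cap J_{u'}$ is dominated by an element
of $F_u\cap F_{u'}$. Assume that $J_u\cap J_{u'}\neq\emptyset$. Since
$J_u$ ends before $J_{u'}$ does, we have $u\in O^-$, and
$m=\max F_u=\max J_u$ lies in $J_{u'}$.

Suppose first that $u'\in O^-$. For $a=\min J_u$ we have $(a,u)\in E$ and
$(a,u')\notin E$, so $u'<u$. The element $m'=\max F_{u'}$ exceeds $m$, so
$(m',u)\in E$ and $m'\not\sim u$. Applying \eqref{eq:ladder} to $m<m'$ and
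$u'<u$ gives $m\sim u'$. Thus $m\in F_u\cap F_{u'}$, and by (D$^-$) it
dominates every element of $J_u\cap J_{u'}$ outside $F_u\cap F_{u'}$.

Suppose now that $u'\in O^+$. Then $u<u'$, and $n=\min F_{u'}$ lies in
$J_u$. Let $a\in J_u\cap J_{u'}$. If $a\in F_u\setminus F_{u'}$, then
$n<a$, and \eqref{eq:ladder} gives $n\sim u$. So $n\in F_u\cap F_{u'}$,
and $n$ dominates $a$ by (D$^+$). If $a\notin F_u$, then $m$ dominates $a$
by (D$^-$). Either $m\in F_u\cap F_{u'}$, or the preceding argument
applies to $m$. This completes Case~2.
\end{proof}

\section{Homotopy types on $\real^2$}
\label{sec:plane}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $X$ be a finite subset of a normed plane or of the hyperbolic plane.
Then every component of $\Rips(X)$ is contractible or homotopy equivalent
to a wedge of spheres.
\end{theorem}

\begin{proof}
We use induction on the size of $X$. Let $v$ be a vertex of $\conv X$. The
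other points lie in an open half-plane whose boundary passes through $v$,
as in \S\ref{sec:geometry}. Let $N$ be the set of neighbors of $v$, which
we may assume nonempty. Let $Y$ be the Rips complex of the points of
$X\setminus\{v\}$ within distance $2$ of $v$. By Lemma~\ref{lem:delete},
it suffices to construct a subcomplex $Z\subset\spanned{N}$ such that
\begin{equation}
\label{eq:goal}
Z\in\Wedge,\qquad Z\text{ is inessential in }Y,\qquad
Z\supset\spanned{L_u}\text{ for all outer }u.
\end{equation}
Outer vertices that are not in $Y$ have $L_u=\emptyset$, and we ignore
them.

Let $\theta_1<\dots<\theta_n$ be the distinct polar angles of the points
of $N$. Choose $z_k\in N$ at angle $\theta_k$, and let $e_k$ be the point
at angle $\theta_k$ and distance $1$ from $v$. It need not belong to $X$.
For any point $u$ of the half-plane with $\abs{vu}\geq1$, put
$L_u=\{x\in N:\abs{xu}\leq1\}$; this extends the earlier notation. Set
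$N_k=L_{e_k}$. Since $z_k$ lies on the segment $ve_k$, the complex
$\spanned{N_k}$ is a cone with apex $z_k$. Lemma~\ref{lem:angle}, with
$w=e_k$, shows that
\begin{equation}
\label{eq:sweep}
\text{if $x\in L_u$ and $\theta_k$ lies weakly between $\theta_x$ and
$\theta_u$, then $x\in N_k$.}
\end{equation}
In particular, $\{k: x\in N_k\}$ is an interval for each $x\in N$. Also
$L_u\subset N_1$ if $\theta_u\leq\theta_1$, and $L_u\subset N_n$ if
$\theta_u\geq\theta_n$. For $n=1$ we can thus take $Z=\spanned{N_1}$.

Assume $n\geq2$, and fix $k<n$. Put
\[
A=\{x\in N_{k+1}:\theta_x\geq\theta_{k+1}\},\qquad
B=\{x\in N_k:\theta_x\leq\theta_k\}.
\]
Order each of these sets by distance from $v$, breaking ties arbitrarily.
Let $U$ consist of $e_k$, $e_{k+1}$, and the outer vertices with angle in
$[\theta_k,\theta_{k+1}]$. By \eqref{eq:sweep}, $L_u\subset A\cup B$ for
all $u\in U$. In particular $A\cup B=N_k\cup N_{k+1}$.

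\medskip
\textit{Claim 1: $\Lambda=\spanned{A\cup B}$ is a ladder, and
$\{L_u:u\in U\}$ is a coherent family.}
The sets $A$ and $B$ are simplices by Lemma~\ref{lem:lens}, applied to the
pairs $v,e_{k+1}$ and $v,e_k$. Condition \eqref{eq:ladder} follows from
Lemma~\ref{lem:order}.

Let $u\in U$, and let $a<a'$ in $A$ with $a\in L_u$ and $a'\notin L_u$.
Suppose some $b\in B$ is adjacent to $a'$ but not to $a$.
Lemma~\ref{lem:order}, for the segments $au$ and $a'b$, gives
$(\abs{va}-\abs{va'})(\abs{vu}-\abs{vb})>0$. This is impossible, because
$\abs{va}\leq\abs{va'}$ and $\abs{vb}\leq1\leq\abs{vu}$. So $a$ dominates
$a'$. The same holds on the side $B$, and $L_u$ is saturated.

Now let $i(L_u)<i(L_{u'})$ and $j(L_u)>j(L_{u'})$. Then $a=i(L_u)$ lies in
$L_u\setminus L_{u'}$, and $b'=j(L_{u'})$ lies in $L_{u'}\setminus L_u$.
Suppose that $a'=i(L_{u'})$ is finite and not in $L_u$.
Lemma~\ref{lem:order}, for the segments $au$ and $a'u'$, gives
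$\abs{vu}<\abs{vu'}$. The angle $\theta_u$ lies weakly between
$\theta_{u'}$ and one of $\theta_{a'},\theta_{b'}$. By
Lemma~\ref{lem:angle} with $w=u$, one of $a',b'$ lies in $L_u$, a
contradiction. Symmetrically, $j(L_u)\in L_{u'}$ if it is finite. This
proves Claim~1.

\medskip
Apply Lemma~\ref{lem:corners} to this family. We obtain sets
$L_{u_1},\dots,L_{u_r}$ with $u_t\in U$, a chain $\Psi_t\subset\Phi_t$,
and a staircase complex $Z_k=\bigcup\Phi_t$ containing $\spanned{L_u}$ for
all $u\in U$. By Proposition~\ref{prop:ladder}, $Z_k\in\Wedge$.

\medskip
\textit{Claim 2: $Z_k$ is inessential in $Y$.}
First let $u,u'\in U$ be distinct outer vertices such that
$L_u\cap L_{u'}$ contains two non-adjacent points $a\in A$ and $b\in B$.
The segment $ab$ lies in the unit ball about $v$, so it crosses both $vu$
and $vu'$. Thus the line $ab$ separates $u$ and $u'$ from $v$, and they
are adjacent by Lemma~\ref{lem:lens}. Hence the alternative in
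Lemma~\ref{lem:chain}(b) holds for consecutive $u_t$ that are both outer
vertices.

It remains to deal with $e_k$ and $e_{k+1}$. Since $B\subset N_k$, the
point $e_k$ can occur only as $u_1$. Likewise $e_{k+1}$ can occur only as
$u_r$. Suppose $u_1=e_k$, and write $z=z_k\in B$. Then
$\Psi_1\subset\St(z)$, and we use $z$ in place of $u_1$ in
Lemma~\ref{lem:chain}(b). If $r\geq2$, there are two possibilities for
$j=j(L_{u_2})$.

If $j\leq z$, then by saturation $L_{u_2}$ contains a vertex of $B$ that
dominates $z$, namely $z$ itself or $j$. This vertex lies in $N_k$ and is
adjacent to all other points of $N_k$. So $\Psi_1\cap\Psi_2$ is a cone, as
Lemma~\ref{lem:chain}(b) requires.

If $j>z$, then every $b\in L_{u_t}\cap B$ with $t\geq2$ has
$\abs{vb}\geq\abs{vz}$. By Lemma~\ref{lem:angle}, each $a\in A$ adjacent
to such a $b$ is adjacent to $z$. Therefore $\bigcup\Psi_t$ lies in the
union of $\spanned{A}$ with the star of $z$ in $\Lambda$. These two
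contractible complexes meet in a simplex or not at all, so their union is
inessential. In this case Lemma~\ref{lem:chain}(a) proves the claim
outright.

The case $u_r=e_{k+1}$ is symmetric. If neither end leads to
Lemma~\ref{lem:chain}(a), then all the conditions of
Lemma~\ref{lem:chain}(b) hold. This proves Claim~2.

\medskip
Let $Z=Z_1\cup\dots\cup Z_{n-1}$. It contains $\spanned{L_u}$ for every
outer vertex $u$. We have
\[
\spanned{N_k}\cup\spanned{N_{k+1}}\subset Z_k\subset
\spanned{N_k\cup N_{k+1}},
\]
and each set $\{k:x\in N_k\}$ is an interval. So for $k\geq2$ the complex
$Z_k$ meets $Z_1\cup\dots\cup Z_{k-1}$ exactly in the cone
$\spanned{N_k}$. Up to homotopy, a union along a contractible subcomplex
is a one-point union. Thus $Z\in\Wedge$ and $Z$ is inessential in $Y$,
which establishes \eqref{eq:goal}.
\end{proof}

The theorem of \cite{CDEG} was not used above. Combining the two results
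identifies the circles in the wedge.

\begin{corollary}
\label{cor:shadow}
Let $X\subset\euc^2$ be finite with $\Rips$ connected. There is a homotopy
equivalence
\[
\Shadow\vee S^{k_1}\vee\dots\vee S^{k_m}\longrightarrow\Rips,
\qquad m\geq0,\quad k_i\geq2,
\]
whose composition with $p$ is homotopic to the map collapsing the spheres.
The homotopy types of connected Rips complexes of finite subsets of
$\euc^2$ are exactly the finite wedges of spheres of positive dimension.
\end{corollary}

\begin{proof}
Write $\Rips\simeq\Gamma\vee W$, where $\Gamma$ is a wedge of circles and
$W$ a wedge of higher spheres. The planar polyhedron $\Shadow$ is
aspherical, so $p$ is null-homotopic on $W$. By \cite[Theorem~3.1]{CDEG},
$p$ restricted to $\Gamma$ is an isomorphism on $\pi_1$, and hence a
homotopy equivalence onto $\Shadow$.

The converse is known; see \cite{SK}. To realize a given wedge, take the
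regular polygons of \S\ref{sec:intro}, each with two opposite vertices on
the horizontal axis, and line them up with gaps of length $1$. The Rips
complex consists of the corresponding spheres, consecutive ones being
joined by a single edge.
\end{proof}

\begin{corollary}
\label{cor:local}
For $X$ as in Theorem~\ref{thm:main}, the groups $H_k(\Rips;\zed)$ are
free. For $k\geq2$ they are generated by spherical classes, each supported
on the points of $X$ in a ball of radius $2$.
\end{corollary}

\begin{proof}
Freeness is immediate. For the rest, take $v$, $Y$ and $Z$ as in the proof
of the theorem, and let $K'=(\Rips-v)\cup(v*Z)$. There is an exact
sequence $H_k(\Rips-v)\to H_k(K')\to H_{k-1}(Z)$. Since $Z$ is inessential
in $Y$ and $k\geq2$, the group $H_k(Y\cup(v*Z))$ already maps onto
$H_{k-1}(Z)$. By Lemma~\ref{lem:delete}, $H_k(K')$ maps onto $H_k(\Rips)$.
So $H_k(\Rips)$ is generated by classes from $\Rips-v$ and classes from
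the Rips complex of the points within distance $2$ of $v$. Induction
applies to the former, and Theorem~\ref{thm:main} to the latter.
\end{proof}

\section{Failure of $1$-connectivity in $\real^3$}
\label{sec:three}

In this section we work in $\euc^3$ at the scale $\epsilon=\sqrt{3.97}$,
and suppress $\epsilon$ from the notation. Consider the six points
\[
o_\pm=(0,0,\pm1),\qquad
s_\pm=(\pm0.99,\,0,\,0.71),\qquad
t_\pm=(0,\,\pm0.99,\,-0.71).
\]

\begin{proposition}
\label{prop:six}
The Rips complex of these points is homotopy equivalent to a circle, and
its shadow is contractible.
\end{proposition}

\begin{proof}
The squared distance is $4$ between $o_+$ and $o_-$, and $3.9766$ between
either $s$ and either $t$. It is $3.9204$ for the pairs $s_+s_-$ and
$t_+t_-$, and at most $3.9042$ for the remaining pairs. So $\Rips$ is the
join of the two points $o_\pm$ with the two disjoint edges $s_+s_-$ and
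$t_+t_-$. This is homotopy equivalent to the cycle $o_-s_+o_+t_+$. The
shadow is the union of the convex quadrilaterals $o_-s_+o_+s_-$ and
$o_-t_+o_+t_-$. Both contain the origin, so their union is star-shaped.
\end{proof}

The edges $s_+s_-$ and $t_+t_-$ pass over one another without touching,
although both are joined to the points above and below them. This lets us
place a non-planar graph between two parallel sheets.

\begin{theorem}
\label{thm:three}
For every finite connected 2-dimensional cell complex $P$ there is a
finite set $X\subset\euc^3$ such that $\Rips(X)\simeq P$ and the shadow of
$\Rips(X)$ is simply connected.
\end{theorem}

\begin{proof}
At our scale, two points of $\zed^3$ are adjacent exactly when they differ
by at most $1$ in each coordinate. The Rips complex of a finite subset of
a horizontal copy of $\zed^2$ is thus the nerve of the closed unit squares
centered at its points. By the nerve lemma \cite{Bjorner}, it has the
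homotopy type of their union.

Up to homotopy, $P$ is the mapping cone of a map $f$ from a connected
graph $\Gamma$ to a wedge of circles. We take $\Gamma$ to have degrees at
most three, and replace the wedge by a rectangle with one small hole for
each circle. We regard $f$ as a drawing of $\Gamma$ in this region. For
each hole, attach to $\Gamma$ an arc with a free end, drawn so that it
crosses itself and cuts off a loop going once around that hole. This does
not change the homotopy type of the mapping cone. After a homotopy and an
enlargement of the picture, we may assume the following. The drawing runs
along the lines of the square grid with vertex set $10\zed^2$, away from
the boundary of the rectangle. Its only self-intersections are transverse
crossings of two strands. The holes are unit squares centered in cells of
this grid.

The set $X$ has three layers. The layer $\Pi_+$ consists of all lattice
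points of the rectangle, at height $1$. The layer $\Pi_-$ consists of the
same points at height $-1$, except for the centers of the holes. So
$\Rips(\Pi_+)$ is contractible, and $\Rips(\Pi_-)$ is homotopy equivalent
to the rectangle with holes. The layer $M$ consists of the lattice points
of the drawing at height $0$, with one change: at each crossing $c$ we
delete $c$ and the four points at distance $1$ from it, and insert the
points $c+s_\pm$ and $c+t_\pm$.

In $M$, the point $c+s_+$ is adjacent only to $c+s_-$ and $c+(2,0,0)$, and
similarly for the other inserted points. The two strands at a crossing are
therefore disjoint in $\Rips(M)$. The only triangles occur at bends and
branch points, and they collapse from their diagonal edges. Hence
$\Rips(M)$ collapses to a subdivision of $\Gamma$.

Let $\Pi$ be either of $\Pi_\pm$. For $m\in M$, let $\bar m$ be the
nearest point of $\Pi$. The neighbors of $m$ in $\Pi$ lie in the
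$3\times3$ block centered at $\bar m$, and they include $\bar m$ and the
four points of $\Pi$ at distance $1$ from $\bar m$. For lattice points
this is clear. For the inserted points it follows from
\[
1.99^2+0.29^2>3.97>1.01^2+1.71^2 .
\]
It follows that the common neighbors in $\Pi$ of any simplex $\tau$ of
$\Rips(M)$ span a cone $C_\tau$. If $\tau$ is the edge joining the two
points $c+s_\pm$ or the two points $c+t_\pm$, the apex is the point of
$\Pi$ vertically aligned with $c$. Otherwise we may take $\bar m$ for any
vertex $m$ of $\tau$.

Now $\Rips(\Pi\cup M)$ is built from $\Rips(\Pi)$ by attaching
$\tau*C_\tau$ along $\partial\tau*C_\tau$, in order of increasing
dimension of $\tau$. Both of these complexes are contractible, so
$\Rips(\Pi)\subset\Rips(\Pi\cup M)$ is a homotopy equivalence. Each edge
$mm'$ of the subdivided graph $\Gamma$ can be pushed, across triangles
through the apex of its cone, onto the straight lattice path from $\bar m$
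to $\bar m'$. Thus the inclusion $\Rips(M)\subset\Rips(\Pi_-\cup M)$
represents $f$.

There are no edges between $\Pi_+$ and $\Pi_-$. So $\Rips(X)$ is the union
of $\Rips(\Pi_-\cup M)$ and the contractible complex $\Rips(\Pi_+\cup M)$,
and these intersect in $\Rips(M)$. It is therefore homotopy equivalent to
the mapping cone of $f$, that is, to $P$.

The group $\pi_1(\Rips(X))$ is generated by loops around the holes of
$\Pi_-$. Fix a hole, and let $c$ be the self-crossing of the arc added for
it. The set $X$ contains the translate by $c$ of the six points of
Proposition~\ref{prop:six}; we omit the translation from the notation. In
the contractible complex $\Rips(\Pi_+\cup M)$, the path $s_+o_+t_+$ is
homotopic rel endpoints to the path from $s_+$ to $t_+$ along the added
arc. Hence the cycle $o_-s_+o_+t_+$ is freely homotopic to a loop going
once around the hole. By Proposition~\ref{prop:six}, its projection is
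null-homotopic in $\Shadow$. So $p$ is trivial on $\pi_1$. For finite
subsets of $\euc^3$, the map $p$ is also surjective on $\pi_1$
\cite[Theorem~I]{AFV}. Thus $\Shadow$ is simply connected.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Proposition~\ref{prop:six} decides the one case left open in
\cite[\S5]{CDEG}. The projection induces isomorphisms on
$\pi_0,\dots,\pi_k$ for all finite subsets of $\euc^n$ precisely when
$k=0$, or $n=1$, or $(k,n)=(1,2)$. In the plane,
Corollary~\ref{cor:shadow} describes everything that the projection
forgets. Some questions remain.

\begin{enumerate}
\item
Corollary~\ref{cor:local} shows that higher planar homology is local, but
cross-polytopes do not generate it. The regular $11$-gon, at the scale
where only its longest diagonals are missing, gives a homotopy $3$-sphere
\cite{AAFPP} with no induced cross-polytope on eight vertices. Is
$H_2(\Rips)$ always generated by octahedra?
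\item
By Theorem~\ref{thm:main}, the Betti numbers determine the homotopy type
of a connected planar Rips complex. Can they be computed in time
polynomial in the size of $X$? Our induction passes to retracts and does
not count the spheres.
\item
Which homotopy types beyond those of 2-complexes occur in $\euc^3$? Which
fundamental groups occur when the shadow is required to be contractible?
\end{enumerate}

\end{document}
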